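\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cc}{\mathsf{c}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Shuffle Algebras and the Volume Invariants of Cyclic Polytopes}
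\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a cyclic polytope in $\R^d$ can be read off the signature of a polygonal path through its vertices. Lotter and Prei\ss{} studied the elements of the shuffle algebra which, like the volume, do not depend on the choice of this path. They conjectured that on $d+2$ vertices these are only the polynomials in the volume. We disprove the conjecture for every $d\geq2$ and find its exact range of validity. Using half-shuffles, we show that all central moments of the polytope yield invariants. These determine the polytope up to translation, and on $d+2$ vertices they generate the full field of invariant rational functions, of transcendence degree $d(d+1)$. The conjecture is nevertheless true in all degrees up to $2d+1$, and in degree $2d+2$ the only new invariants come from the covariance matrix.
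\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In \cite{LP}, Lotter and Prei\ss{} attached a subalgebra of the shuffle algebra to cyclic polytopes. Their starting point is a formula for the volume. Call points $x_1,\dots,x_n\in\R^d$ \emph{positive} if any $d+1$ of them, taken in increasing order, span a positively oriented simplex. The volume of their convex hull is then obtained by pairing the signature of the path $x_1\to\dots\to x_n$ with an antisymmetric tensor $\vol$, see Diehl and Reizenstein \cite{DR} and Am\'endola, Lee and Meroni \cite{ALM}. Integral formulas for the volume of the convex hull of a convex curve are much older, see Schoenberg \cite{Sch} and Karlin and Studden \cite{KS}.

A polytope may have several positive labellings. They give different paths with the same value of $\vol$. An element of the shuffle algebra sharing this property for all $n$ is called a \emph{volume invariant}. Lotter and Prei\ss{} described the conditions imposed by $n\geq d+3$ in terms of time reversal and of the loop closure invariants studied in \cite{DPR}. They also proved that infinitely many volume invariants are algebraically independent. The cases $n=d+1$ and $n=d+2$, where the symmetry groups are largest, were left open. For $n=d+2$ they conjectured, on the basis of computations, that \emph{every invariant is a polynomial in the volume}. In that case no invariant could distinguish two such polytopes of equal volume.

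In this work we show that the invariants distinguish any two of them which are not translates of each other. The reason is that every polynomial moment of the polytope is an iterated half-shuffle, and hence a linear functional of the signature. Centring the moments removes their dependence on the starting point of the path. The first invariants obtained in this way, apart from the volume, are the entries of the covariance matrix multiplied by the squared volume. They have degree $2d+2$.

We then prove that nothing else occurs up to that degree. Thus the conjecture holds in degrees at most $2d+1$, which accounts for the computational evidence. This part rests on a description of the invariants by their behaviour on collinear triples, and on a differential relation coming from four collinear points.

Two classical tools enter the argument. One is the parametrization of a convex hull by secant simplices, which underlies the volume formulas in \cite{KS,Sch}. The other is the rational generating function of the moments of a polytope \cite{BBDKV,KSS}. The recovery of vertices from moments has been studied, among others, in \cite{GLPR,KSS}.

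\subsection{Outline}

\begin{itemize}\itemsep=0pt
\item In Section~\ref{sec:background} we recall signatures and positive configurations, and we state the conjecture.
\item In Section~\ref{sec:moments} we construct the moments inside the shuffle algebra. The conjecture is disproved in Theorem~\ref{thm:central}.
\item In Section~\ref{sec:field} we compute the field generated by the invariants (Theorem~\ref{thm:field}).
\item In Section~\ref{sec:collinear} we describe the invariants on $d+1$ and $d+2$ points without reference to signatures (Theorem~\ref{thm:description}).
\item In Section~\ref{sec:low} we classify the invariants on $d+2$ points up to degree $2d+2$ (Theorem~\ref{thm:low}).
\end{itemize}

\subsection{Conventions}

\begin{enumerate}\itemsep=0pt
\item Throughout, $d\geq2$, $V=\R^d$ and $\iv n=\{1,\dots,n\}$. For $d=1$ the shuffle algebra is generated by $\vol$ and there is nothing to prove.
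\item A \emph{polynomial in $n$ points} is a real polynomial function on $V^n$. Its gradient with respect to the $i$th point is the covector $\nabla_i$, and $u\cdot\nabla_i$ is the derivative in direction $u$.
\item We write $\Delta(x_1,\dots,x_{d+1})=\det(x_2-x_1,\dots,x_{d+1}-x_1)$. This polynomial is irreducible and has smooth real zeros. It therefore divides every polynomial vanishing on all affinely dependent configurations.
\item We put $\Sigma_m=\{\mu\in\R_{\geq0}^m\colon \mu_1+\dots+\mu_m\leq1\}$.
\end{enumerate}

\section{Signatures and cyclic polytopes}\label{sec:background}

\subsection{Signature polynomials}

Let $T=\bigoplus_{k\geq0}(V^*)^{\otimes k}$, equipped with the shuffle product $\sh$. We write its elements as combinations of words whose letters are linear forms. The \emph{signature} of a piecewise smooth path $X\colon[0,1]\to V$ is the functional
\[
\langle S(X),\ell_1\cdots\ell_k\rangle=\int_{0<t_1<\dots<t_k<1}\ell_1(X'(t_1))\cdots\ell_k(X'(t_k))\,dt .
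\]
It is a character of $(T,\sh)$, see \cite{Ree}.

\begin{Definition}
For $w\in T$, let $H_n(w)(x_1,\dots,x_n)$ be the value at $w$ of the signature of the piecewise linear path $x_1\to\dots\to x_n$.
\end{Definition}

Put $a_i=x_{i+1}-x_i$. Chen's identity \cite{Chen} gives, for $w$ of degree $k$,
\begin{equation}\label{eq:chen}
H_n(w)=\sum_{i_1+\dots+i_{n-1}=k}\frac{\big\langle w,\,a_1^{\otimes i_1}\otimes\dots\otimes a_{n-1}^{\otimes i_{n-1}}\big\rangle}{i_1!\cdots i_{n-1}!}.
\end{equation}
So $H_n$ is a morphism of graded algebras from $T$ to the translation invariant polynomials in $n$ points.

\subsection{Positive configurations}

Let $n\geq d+1$. For $\tau=\{i_0<\dots<i_d\}\subset\iv n$ we put $\Delta_\tau=\Delta(x_{i_0},\dots,x_{i_d})$.

\begin{Definition}
A configuration $x\in V^n$ is \emph{positive} if $\Delta_\tau(x)>0$ for all $\tau$. We denote by $C_n\subset S_n$ the group of permutations which map positive configurations to positive configurations.
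\end{Definition}

Positive configurations form a non-empty open set. Consequently, \emph{a polynomial identity which holds on them holds everywhere}. If a permutation maps one positive configuration to a positive one, then it lies in $C_n$, because the signs of the permuted minors depend only on the permutation.

For positive $x$, the polytope $P=\conv(x_1,\dots,x_n)$ is simplicial and every $x_i$ is a vertex. Gale's evenness criterion \cite{Gale} states that a set $F$ of $d$ indices spans a facet if and only if any two indices outside $F$ are separated by an even number of elements of $F$.

\begin{Notation}\label{not:triang}
Put $r=\lfloor d/2\rfloor$. We denote by $\mathcal T_n$ the family of all $(d+1)$-element sets
\begin{align*}
&\{1<i_1<i_1+1<\dots<i_r<i_r+1\}&&\text{if $d$ is even},\\
&\{1<i_1<i_1+1<\dots<i_r<i_r+1<n\}&&\text{if $d$ is odd}.
\end{align*}
\end{Notation}

By Gale's criterion, these are the cones with apex $x_1$ over the facets not containing $x_1$. Hence $\mathcal T_n$ triangulates $P$.

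Clearly $C_{d+1}$ is the alternating group $A_{d+1}$. For $n=d+2$, let $O$ and $E$ be the sets of odd and even indices, and put $\lambda_i=(-1)^i\Delta_{\iv n\setminus\{i\}}$. Expanding determinants gives
\begin{equation}\label{eq:gale}
\sum_i\lambda_i=0,\qquad \sum_i\lambda_ix_i=0,\qquad
\lambda_i(x_{\sigma(1)},\dots,x_{\sigma(n)})=\sgn(\sigma)\lambda_{\sigma(i)}(x).
\end{equation}
Positivity means that $\lambda_i>0$ on $E$ and $\lambda_i<0$ on $O$. This yields the following description, compare \cite[Section~3]{LP}.

\begin{Observation}\label{obs:group}
The group $C_{d+2}$ consists of the even permutations $\sigma$ with $\sigma(E)=E$ and the odd permutations $\sigma$ with $\sigma(E)=O$. In particular, it contains the group $\Gamma^0$ of even permutations in $\Gamma=S_O\times S_E$.
\end{Observation}

\subsection{Volume invariants}

\begin{Definition}[\cite{LP}]
Let $\Inv_n$ be the algebra of all $w\in T$ such that $H_n(w)$ is $C_n$-invariant. The algebra of \emph{volume invariants} is $\Inv=\bigcap_{n\geq d+1}\Inv_n$.
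\end{Definition}

These algebras are graded. Let $\vol\in T$ be the determinant, regarded as a tensor of degree $d$. For positive $x$, one has $H_n(\vol)(x)=d!\,|P|$, where $|P|$ is the volume of $P$ \cite{ALM,DR}. Thus $\vol\in\Inv$.

\begin{Conjecture}[Lotter and Prei\ss{} {\cite[Conjecture 4.1]{LP}}]\label{conj}
The algebra $H_{d+2}(\Inv_{d+2})$ is generated by $H_{d+2}(\vol)$.
\end{Conjecture}

\section{Moments in the shuffle algebra}\label{sec:moments}

\subsection{Half-shuffles and polynomial forms}

In this section paths start at $X(0)=0$, and $S_t$ is the signature of the restriction of $X$ to $[0,t]$. For a polynomial $f$ on $V$, let $\hat f\in T$ be obtained by replacing products of linear forms with their shuffle products. Then $\langle S_t,\hat f\rangle=f(X(t))$.

Given a polynomial one-form $\omega=\sum_if_i\,d\ell_i$ and $u\in T$, define the half-shuffle
\[
u\succ\omega=\sum_i(u\sh\hat f_i)\,\ell_i ,
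\]
where the letter $\ell_i$ is appended on the right. By the definition of the signature,
\begin{equation}\label{eq:half}
\langle S_t,u\succ\omega\rangle=\int_0^t\langle S_s,u\rangle\,\omega_{X(s)}(X'(s))\,ds .
\end{equation}

\begin{Observation}\label{obs:iterated}
Let $\Phi(y_1,\dots,y_r,z;v_1,\dots,v_r)$ be a polynomial in vectors of $V$ which is linear in each $v_j$. There is $w\in T$ such that, for all paths,
\[
\langle S(X),w\rangle=\int_{0<t_1<\dots<t_r<1}\Phi\big(X(t_1),\dots,X(t_r),X(1);X'(t_1),\dots,X'(t_r)\big)\,dt .
\]
If $\Phi$ is homogeneous, then $w$ can be chosen homogeneous of the same degree.
\end{Observation}

Indeed, $\Phi$ is a sum of products $h(z)\prod_j(\omega_j)_{y_j}(v_j)$. By \eqref{eq:half}, such a product is represented by $\big((\cdots(1\succ\omega_1)\succ\cdots)\succ\omega_r\big)\sh\hat h$.

\subsection{Moments of the convex hull}

Recall that $r=\lfloor d/2\rfloor$, and put $r'=d-r$. When $d$ is odd, we set $t_{r+1}=1$. Entries in square brackets below are present only in that case.

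\begin{Definition}
For a polynomial $f$ on $V$, let $\mm_f\in T$ be the element given by Observation~\ref{obs:iterated} for the integral
\begin{multline*}
\int_{0<t_1<\dots<t_r<1}\ \int_{\Sigma_{r'}}f\Big(\sum_{j=1}^{r'}\theta_jX(t_j)\Big)\,\theta_1\cdots\theta_r\,d\theta\\
\times\det\big(X(t_1),X'(t_1),\dots,X(t_r),X'(t_r),[X(1)]\big)\,dt .
\end{multline*}
\end{Definition}

If $f$ is homogeneous of degree $k$, then $\mm_f$ has degree $d+k$.

\begin{Proposition}\label{prop:moments}
For every $n\geq d+1$ and every positive $x\in V^n$,
\[
H_n(\mm_f)(x)=\int_Pf(y-x_1)\,dy .
\]
\end{Proposition}

\begin{proof}
Translate so that $x_1=0$. On the $i$th segment, $X=(1-s)x_i+sx_{i+1}$ and $X\wedge X'\,dt=x_i\wedge x_{i+1}\,ds$. If $t_1,\dots,t_r$ lie on the segments $i_1\leq\dots\leq i_r$, the determinant therefore becomes
\[
\det\big(x_{i_1},x_{i_1+1},\dots,x_{i_r},x_{i_r+1},[x_n]\big)\,ds_1\cdots ds_r .
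\]
It vanishes if an index is repeated or equal to $1$. Otherwise these indices, together with $1$, form a set $\tau\in\mathcal T_n$. The determinant is then $\Delta_\tau$, and the $s_j$ range independently over $[0,1]$.

The substitution
\[
\mu_{2j-1}=\theta_j(1-s_j),\qquad\mu_{2j}=\theta_js_j,\qquad[\mu_d=\theta_{r+1}]
\]
maps $\Sigma_{r'}\times[0,1]^r$ onto $\Sigma_d$. It is injective in the interior and has Jacobian $\theta_1\cdots\theta_r$. So the contribution of $\tau=\{1<k_1<\dots<k_d\}$ is
\[
\Delta_\tau\int_{\Sigma_d}f(\mu_1x_{k_1}+\dots+\mu_dx_{k_d})\,d\mu ,
\]
which is the integral of $f$ over the simplex $\tau$. These simplices triangulate $P$.
\end{proof}

In particular, $H_n(\mm_1)=H_n(\vol)/d!$ for all $n\geq d+1$.

\subsection{Central moments}

\begin{Definition}
For $\ell\in V^*$ and $k\geq2$, put
\[
\cc_{k,\ell}=(-\mm_\ell)^{\sh k}+\sum_{j=0}^{k-1}\binom kj(-\mm_\ell)^{\sh j}\sh\mm_1^{\sh(k-1-j)}\sh\mm_{\ell^{k-j}} .
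\]
This element has degree $k(d+1)$. For instance, $\cc_{2,\ell}=\mm_1\sh\mm_{\ell^2}-\mm_\ell\sh\mm_\ell$.
\end{Definition}

\begin{Theorem}\label{thm:central}
For every positive $x\in V^n$, with $g$ the centre of mass of $P$, one has
\begin{equation}\label{eq:central}
H_n(\cc_{k,\ell})(x)=|P|^{k-1}\int_P\ell(y-g)^k\,dy .
\end{equation}
Consequently $\cc_{k,\ell}\in\Inv$. If $\ell\neq0$, then $H_n(\cc_{2,\ell})$ is not a polynomial in $H_n(\vol)$ for any $n\geq d+1$. In particular, Conjecture~{\rm\ref{conj}} is false for every $d\geq2$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:moments}, $\ell(g-x_1)=H_n(\mm_\ell)/H_n(\mm_1)$. Expanding $\big(\ell(y-x_1)-\ell(g-x_1)\big)^k$ gives \eqref{eq:central}.

The right-hand side of \eqref{eq:central} depends only on $P$. A permutation in $C_n$ preserves both positivity and $P$. Hence it fixes $H_n(\cc_{k,\ell})$ on positive configurations, and so everywhere.

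Finally, since $d\geq2$, there is $A\in\mathrm{SL}(V)$ with $\ell\circ A=2\ell$. Applying $A$ to a positive configuration preserves the volume and multiplies the positive number $H_n(\cc_{2,\ell})(x)$ by $4$.
\end{proof}

\begin{Corollary}\label{cor:complete}
Two positive configurations, possibly of different sizes, give the same value to all volume invariants if and only if their convex hulls are translates of each other.
\end{Corollary}

\begin{proof}
If the values agree, then the two hulls have the same volume and the same central moments. A compactly supported measure is determined by its moments, so the hulls are translates. Conversely, if the hulls are translates, then the configurations differ by a translation and a permutation. This permutation lies in $C_n$.
\end{proof}

\section{The field generated by the invariants}\label{sec:field}

\subsection{A generating function}

Let $L_n$ be the field of translation invariant rational functions on $V^n$. It has transcendence degree $d(n-1)$ over $\R$. Define $g$ for generic $x$ by $\ell(g-x_1)=H_n(\mm_\ell)/H_n(\mm_1)$, and put $y_i=x_i-g$. The coordinates of the $y_i$ lie in $L_n$. They generate it, because $y_i-y_j=x_i-x_j$.

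Regard $\ell\in V^*$ as a variable and define
\begin{equation}\label{eq:F}
F(\ell)=\sum_{\tau\in\mathcal T_n}\frac{\Delta_\tau}{\prod_{i\in\tau}(1-\ell(y_i))}=\frac{A(\ell)}{B(\ell)},
\end{equation}
where
\[
B(\ell)=\prod_{i=1}^n(1-\ell(y_i)),\qquad A(\ell)=\sum_{\tau\in\mathcal T_n}\Delta_\tau\prod_{j\notin\tau}(1-\ell(y_j)).
\]
We use the standard formula for a simplex $\Sigma$ with vertices $z_0,\dots,z_d$, see \cite{BBDKV,KSS}: for small $\ell$,
\[
\int_\Sigma(1-\ell(y))^{-d-1}dy=\frac{|\Sigma|}{\prod_i(1-\ell(z_i))}.
\]
For positive $x$ it gives
\begin{equation}\label{eq:taylor}
F(\ell)=d!\sum_{k\geq0}\binom{d+k}k\int_P\ell(y-g)^k\,dy .
\end{equation}

\begin{Example}\label{ex:cov}
Comparing terms of order one and two in \eqref{eq:F} and \eqref{eq:taylor} for $n=d+1$ gives
\begin{equation}\label{eq:simplexcov}
H_{d+1}(\cc_{2,\ell})=\frac{\Delta^2}{d!\,(d+2)!}\sum_{i=1}^{d+1}\ell(x_i-\bar x)^2,\qquad\bar x=\frac1{d+1}\sum_ix_i .
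\end{equation}
For $n=d+2$, the simplices of $\mathcal T_n$ are obtained by omitting an even index, so that
\begin{equation}\label{eq:vold2}
H_{d+2}(\vol)=\sum_{i\in E}\lambda_i .
\end{equation}
Let $z=\sum_{i\in E}\lambda_ix_i/\sum_{i\in E}\lambda_i$ be the Radon point. Then $A(\ell)=d!\,|P|\,(1-\ell(z-g))$, and we obtain $(d+1)g=\sum_ix_i-z$ and
\[
H_{d+2}(\cc_{2,\ell})=\frac{|P|^2}{(d+1)(d+2)}\Big(\sum_{i=1}^{d+2}\ell(x_i-g)^2-\ell(z-g)^2\Big).
\]
\end{Example}

\subsection{The Galois group}

\begin{Theorem}\label{thm:field}
Let $n\geq d+1$, and let $K_n\subset L_n$ be the field generated over $\R$ by $H_n(\vol)$ and the $H_n(\cc_{k,\ell})$ with $\ell\in V^*$ and $2\leq k\leq2n-d-1$.
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] The extension $L_n/K_n$ is finite and Galois, and its group acts by permuting the points. In particular, $H_n(\Inv)$ has transcendence degree $d(n-1)$.
\item[\rm(2)] If $n\in\{d+1,d+2\}$, then the Galois group is $C_n$. Hence $H_n(\Inv)$ and $H_n(\Inv_n)$ both have fraction field $K_n=L_n^{C_n}$.
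\end{enumerate}
\end{Theorem}

\begin{proof}
We first show that $A$ and $B$ are coprime in $L_n[\ell]$. Pick an index $i$ and a generic positive configuration. As $x_i$ is a vertex and $g$ is interior, there is $\ell$ with $\ell(y_i)=1$ and $\ell(y_j)<1$ for $j\neq i$. At this $\ell$, all terms of $A$ are nonnegative and those with $i\in\tau$ are positive. So $1-\ell(y_i)$ does not divide $A$.

Put $D=2n-d-1$. By \eqref{eq:central} and \eqref{eq:taylor}, the Taylor coefficients of $F$ of order at most $D$ lie in $K_n$. Consider the conditions
\[
\deg A'\leq n-d-1,\qquad\deg B'\leq n,\qquad B'(0)=1,\qquad B'F-A'=O(\ell^{D+1}).
\]
They form a linear system over $K_n$ for the coefficients of $A'$ and $B'$, and $(A,B)$ is a solution over $L_n$. For any solution, $AB'-A'B=B(B'F-A')$ has degree at most $D$ and vanishes to order $D+1$, so it is zero. Coprimality then forces $(A',B')=(A,B)$. The solution being unique, it is defined over $K_n$. Thus $B\in K_n[\ell]$.

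For each real $\ell$, the elements $\ell(y_i)$ are the roots of $t^nB(\ell/t)\in K_n[t]$. Hence $L_n$ is a splitting field over $K_n$. An automorphism of $L_n/K_n$ fixes $B$, so it permutes its linear factors and sends $y_i$ to $y_{\sigma(i)}$ for some $\sigma\in S_n$. It then sends $x_i-x_j$ to $x_{\sigma(i)}-x_{\sigma(j)}$. This proves (1).

By Theorem~\ref{thm:central}, the Galois group contains $C_n$. Conversely, each of its elements $\sigma$ fixes $H_n(\vol)$. For $n=d+1$ this polynomial is $\Delta$, so $\sigma$ is even. For $n=d+2$, equations \eqref{eq:gale} and \eqref{eq:vold2} give
\[
\sum_{i\in E}\lambda_i=\sgn(\sigma)\sum_{i\in\sigma(E)}\lambda_i .
\]
A generic vector with zero sum is the affine dependency of some configuration. So the only linear relation among the $\lambda_i$ is $\sum_i\lambda_i=0$, and the vector $\mathbf 1_E-\sgn(\sigma)\mathbf 1_{\sigma(E)}$ must be constant. This means $\sigma(E)=E$ for even $\sigma$ and $\sigma(E)=O$ for odd $\sigma$. By Observation~\ref{obs:group}, $\sigma\in C_{d+2}$.
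\end{proof}

\section{Invariants and collinear triples}\label{sec:collinear}

\subsection{The sliding property}

\begin{Definition}
A polynomial $p$ in $n$ points \emph{slides at} a triple $(i,j,l)$ of distinct indices if its restriction to $x_j=(1-s)x_i+sx_l$ does not depend on $s\in\R$. It has the \emph{sliding property} if it slides at $(j-1,j,j+1)$ for all $1<j<n$. For $n\geq3$, we define its \emph{restriction} by
\[
\rho p(x_1,\dots,x_{n-1})=p(x_1,\dots,x_{n-1},x_{n-1}).
\]
\end{Definition}

By Chen's identity, every $H_n(w)$ has the sliding property, and $\rho H_n(w)=H_{n-1}(w)$.

\begin{Observation}\label{obs:delete}
If $p$ has the sliding property, then so has $\rho p$. Moreover, whenever $x_j$ is an affine combination of $x_{j-1}$ and $x_{j+1}$,
\[
p(x_1,\dots,x_n)=\rho p(x_1,\dots,x_{j-1},x_{j+1},\dots,x_n).
\]
\end{Observation}

To see this, slide $x_j$ onto $x_{j+1}$, then the $(j+1)$st point onto $x_{j+2}$, and so on.

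The next statement is closely related to the study in \cite{LP2} of the linear span of the signatures of piecewise linear paths. We prove it in the form needed here.

\begin{Proposition}\label{prop:image}
The image $H_n(T)$ consists of all translation invariant polynomials with the sliding property.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. Let $p$ be such a polynomial, homogeneous of degree $k>0$. By induction, $\rho p=H_{n-1}(w_0)$ for some $w_0$. After subtracting $H_n(w_0)$, we may assume $\rho p=0$. Then $p$ vanishes whenever some $a_i$ is zero or two consecutive increments are parallel. The same holds for each multihomogeneous component of $p$ in $a_1,\dots,a_{n-1}$. We may thus suppose that $p$ has multidegree $I$, a composition of $k$ into $n-1$ positive parts.

For a composition $J=(j_1,j_2,\dots)$ of $k$, let $S_J=S^{j_1}V\otimes S^{j_2}V\otimes\cdots\subset V^{\otimes k}$. The polynomial $p$ defines a linear form on $S_I$. This form vanishes on $S_J$ whenever $J$ is strictly coarser than $I$.

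Each $S_J$ is an intersection of subspaces $V^{\otimes(i-1)}\otimes S^2V\otimes V^{\otimes(k-i-1)}$. These subspaces generate a distributive lattice, because the exterior algebra is Koszul \cite[Chapter 2, Theorem 4.1]{PP}. Letting $J$ run over the compositions different from $I$ with at most $n-1$ parts, we get
\[
S_I\cap\sum_JS_J=\sum_J(S_I\cap S_J).
\]
Each $S_I\cap S_J$ belongs to a composition strictly coarser than $I$. Our linear form therefore extends to an element $w\in(V^*)^{\otimes k}$ vanishing on all these $S_J$. By \eqref{eq:chen}, $H_n(w)$ is a nonzero constant times $p$.
\end{proof}

\subsection{Simplices and polytopes with $d+2$ vertices}

\begin{Proposition}\label{prop:collinear}
Let $q$ be a translation invariant polynomial in $d+1$ points, homogeneous of positive degree. If $q$ is $A_{d+1}$-invariant and has the sliding property, then it vanishes whenever three of the points are collinear.
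\end{Proposition}

\begin{proof}
Sliding at $(i,j,l)$ is the same as sliding at $(l,j,i)$. As the transposition of $i$ and $l$ is odd, $A_{d+1}$-invariance implies that $q$ slides at every triple. So if three points are confined to a given line, $q$ does not depend on their positions on it.

In particular, when two points coincide, any third point can be moved onto them without changing $q$. Doing so for all points shows that $q$ vanishes when two points coincide. It then vanishes on all collinear triples.
\end{proof}

\begin{Definition}
A triple $(i,j,l)$ of distinct indices in $\iv{d+2}$ is \emph{mixed} if $i$ and $l$ have the same parity and $j$ has the other parity.
\end{Definition}

\begin{Observation}\label{obs:mixed}
Up to exchanging $i$ and $l$, every mixed triple is the image of a consecutive triple under $\Gamma^0$. So a $\Gamma^0$-invariant polynomial with the sliding property slides at all mixed triples.
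\end{Observation}

Indeed, a suitable element of $\Gamma$ exists, and its sign can be corrected by the transposition of $i$ and $l$. Combining these facts with Proposition~\ref{prop:image}, we obtain the following.

\begin{Theorem}\label{thm:description}
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] The algebra $H_{d+1}(\Inv_{d+1})$ is spanned by the constants and the translation invariant, $A_{d+1}$-invariant polynomials which vanish whenever three points are collinear.
\item[\rm(2)] The algebra $H_{d+2}(\Inv_{d+2})$ consists of the translation invariant, $C_{d+2}$-invariant polynomials which slide at all mixed triples.
\end{enumerate}
\end{Theorem}

\begin{Example}
Restricting Conjecture~\ref{conj} to $\mathrm{SL}(V)$-invariants does not save it. With $e_2$ the second elementary symmetric polynomial, consider
\[
p=e_2(\lambda_i\colon i\in O)\;e_2(\lambda_i\colon i\in E).
\]
This polynomial is invariant under $\mathrm{SL}(V)$ and under $C_{d+2}$. If the points of a mixed triple $(i,j,l)$ are collinear, only $\lambda_i$, $\lambda_j$ and $\lambda_l$ can be nonzero. The factor containing $\lambda_j$ then vanishes. So $p\in H_{d+2}(\Inv_{d+2})$. Since $p\neq0$ and $\rho p=0$, it is not a polynomial in the volume.
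\end{Example}

\section{Invariants of low degree}\label{sec:low}

\subsection{Orders of vanishing}

We say that $f$ \emph{vanishes to order $h$ along $x_i=x_j$} if it lies in the $h$th power of the ideal generated by the coordinates of $x_i-x_j$. Expanding in $x_i-x_j$ with the midpoint fixed gives two facts. If $f$ is symmetric in $x_i,x_j$ and vanishes along $x_i=x_j$, then it vanishes to order $2$. If $f$ is antisymmetric in $x_i,x_j$ and vanishes to order $2$, then it vanishes to order $3$.

\begin{Proposition}\label{prop:order}
Let $f\neq0$ be a homogeneous, translation invariant polynomial in $N\geq2$ points of a real vector space $W$.
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] If $f$ vanishes to order $h$ along $x_i=x_{i+1}$ for all $i$, then $\deg f\geq h(N-1)$.
\item[\rm(2)] Let $\deg f=2(N-1)$. Suppose that $f$ vanishes to order $2$ along $x_i=x_j$, either for all $i\neq j$, or for all $i,j$ of opposite parity with $N\geq4$. Then $\dim W\geq N-1$. If equality holds, $f$ is a constant multiple of the square of the determinant $\Delta_W$ of the $N$ points.
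\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), write $f$ in the increments $a_1,\dots,a_{N-1}$. Every monomial has degree at least $h$ in each of them.

For (2), let $G$ be the graph formed by the pairs in the hypothesis, and put $D_{ij}=(x_i-x_j)\cdot\nabla_i$. Given an edge $\{i,j\}$, choose a spanning tree of $G$ in which $i$ is a leaf attached to $j$. Write $f$ in the $N-1$ differences along this tree. It has degree at least $2$, hence exactly $2$, in each of them. Euler's identity gives $D_{ij}f=2f$.

If $\{i,l\}$ is not an edge, pick a common neighbour $j$. The commutator $[D_{ij},D_{jl}]=D_{il}-D_{ij}$ annihilates $f$. So $D_{ij}f=2f$ for all $i\neq j$.

Suppose that $\sum_j\alpha_jx_j=0$ and $\sum_j\alpha_j=0$ with $\alpha_i\neq0$. At such a configuration,
\[
0=\sum_{j\neq i}\alpha_jD_{ij}f=-2\alpha_if .
\]
Thus $f$ vanishes on affinely dependent configurations, and $\dim W\geq N-1$. In the case of equality, $\Delta_W^2$ also satisfies the hypotheses. Then all $D_{ij}$ annihilate $f/\Delta_W^2$. They span all directions at an affinely independent configuration, so the quotient is constant.
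\end{proof}

In the next two propositions, $q$ is a homogeneous, translation invariant polynomial in $d+1$ points of $V$ which vanishes whenever three points are collinear.

\begin{Proposition}\label{prop:alt}
If $q$ is alternating, and if $\deg q<3d$ or $d=2$, then $\Delta$ divides $q$.
\end{Proposition}

\begin{proof}
For $d=2$ this is the hypothesis on $q$. In general, let $f$ be the restriction of $q$ to configurations in a hyperplane $W$. At a generic point with $x_i=x_{i+1}$, the covector $\nabla_{i+1}f$ annihilates the directions from $x_i$ to the other $d-1$ points. These directions span $W$. Hence $f$ vanishes to order $2$, and therefore to order $3$, along $x_i=x_{i+1}$. By Proposition~\ref{prop:order}(1), $f=0$.
\end{proof}

\begin{Proposition}\label{prop:sym}
Suppose that $q$ is symmetric, that $\deg q\leq2d+2$, and that $\nabla_1q=0$ whenever $x_1,x_2,x_3$ are collinear. Then $\Delta^2$ divides $q$.
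\end{Proposition}

\begin{proof}
Let $f$ be the restriction of $q$ to a hyperplane $W$, and assume $f\neq0$. Let $\delta$ be its degree in $x_{d+1}$.

Fix a generic affine basis $x_1,\dots,x_d$ of $W$. As a function of $x_{d+1}$, the polynomial $f$ vanishes together with its gradient on the line through any two of these points. Write it as a form in the barycentric coordinates. For every pair of coordinates, each monomial must have degree at least $2$ in the remaining ones. No cubic monomial has this property, so $\delta\geq4$.

Let $f_\delta$ be the part of $f$ of degree $\delta$ in $x_{d+1}$. Its coefficients are translation invariant polynomials in $x_1,\dots,x_d$ of degree at most $2d-2$. They vanish to order $2$ along all diagonals. Proposition~\ref{prop:order} gives
\[
f_\delta=c(x_{d+1})\,\Delta_W(x_1,\dots,x_d)^2
\]
for some form $c$. But $f$ vanishes at $x_{d+1}=x_1+s(x_2-x_1)$ for all $s$. The coefficient of $s^\delta$ gives $c(x_2-x_1)=0$, so $c=0$, a contradiction.

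Hence $q=\Delta q'$ with $q'$ alternating. When $x_1,x_2,x_3$ are collinear, $0=\nabla_1q=q'\,\nabla_1\Delta$, and $\nabla_1\Delta$ is generically nonzero there. So $q'$ vanishes on collinear triples. As $\deg q'\leq d+2<3d$, Proposition~\ref{prop:alt} applies to $q'$.
\end{proof}

\subsection{Four points on a line}

\begin{Definition}
A polynomial in $d+2$ points is \emph{admissible} if it is homogeneous of positive degree, translation invariant, $\Gamma^0$-invariant and has the sliding property. It has \emph{sign} $\varepsilon\in\{+1,-1\}$ if every transposition in $\Gamma$ multiplies it by $\varepsilon$.
\end{Definition}

Let $p$ be admissible and let $\tau\in\Gamma$ be a transposition. By Observation~\ref{obs:mixed}, $\tau p$ is admissible too. Thus $p$ is the sum of the admissible polynomials $(p\pm\tau p)/2$, which have sign $\pm1$.

\begin{Proposition}\label{prop:four}
Let $p$ be admissible of sign $\varepsilon$, and put $q=\rho p$.
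\begin{enumerate}\itemsep=0pt
\item[\rm(1)] Every transposition in $S_{d+1}$ multiplies $q$ by $\varepsilon$, and $q$ vanishes whenever three points are collinear.
\item[\rm(2)] Fix $x_5,\dots,x_{d+2}$ and put $G(a;b,c)=\nabla_1q(a,b,c,x_5,\dots,x_{d+2})$. If $x_1,x_2,x_3,x_4$ are collinear, then
\begin{equation}\label{eq:four}
G(x_1;x_2,x_4)+\varepsilon G(x_3;x_2,x_4)+G(x_4;x_1,x_3)+\varepsilon G(x_2;x_1,x_3)=0 .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
By Observation~\ref{obs:delete},
\[
q(\dots,a,b,\dots)=p(\dots,a,a,b,\dots)=\varepsilon p(\dots,b,a,a,\dots)=\varepsilon q(\dots,b,a,\dots).
\]
Together with Proposition~\ref{prop:collinear}, this proves (1).

For (2), we may assume that the four points are distinct, and we omit the fixed points from the notation. By (1) and Observation~\ref{obs:delete}, $p$ vanishes when $x_1,\dots,x_4$ are collinear. Translating these four points simultaneously gives $\nabla_1p+\dots+\nabla_4p=0$.

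If only $x_1$ is moved, then $x_3$ stays on the line through $x_2$ and $x_4$. So $p=q(x_1,x_2,x_4)$ and $\nabla_1p=G(x_1;x_2,x_4)$. If only $x_4$ is moved, then $p=q(x_1,x_3,x_4)=q(x_4,x_1,x_3)$, so $\nabla_4p=G(x_4;x_1,x_3)$. Applying the transpositions $(1\,3)$ and $(2\,4)$ gives the other two terms.
\end{proof}

\begin{Remark}
Part (1) shows that $\Inv_{d+2}\subset\Inv_{d+1}$. So the condition for $n=d+1$ can be dropped from the definition of $\Inv$.
\end{Remark}

\begin{Proposition}\label{prop:plus}
Let $p$ be admissible of sign $+1$ and of degree at most $2d+2$. Then $\rho p$ is a multiple of $\Delta^2$ by a constant, or a linear combination of the polynomials $H_{d+1}(\cc_{2,\ell})$.
\end{Proposition}

\begin{proof}
Put $x_2=x_4$ in \eqref{eq:four}. The first two terms vanish, since $q(\cdot,x_2,x_2)=0$. Hence $G(x_2;x_1,x_3)=0$ for all collinear $x_1,x_2,x_3$. By Proposition~\ref{prop:sym}, $\rho p=\Delta^2Q$, with $Q$ symmetric, translation invariant and homogeneous of degree at most $2$.

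Such a $Q$ is zero in degree one. In degree two it is a polynomial in the first two power sums of the points. After centring, it has the form $\sum_ib(x_i-\bar x)$ for a quadratic form $b$. We conclude by \eqref{eq:simplexcov}.
\end{proof}

\begin{Proposition}\label{prop:minus}
Let $p$ be admissible of sign $-1$ and of degree at most $2d+2$. Then $\rho p$ is a constant multiple of $\Delta$ or, if $d=2$, of $\Delta^3$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:alt}, $\rho p=\Delta Q$, where $Q$ is symmetric, translation invariant and homogeneous of degree at most $d+2$. Assume that $Q$ is not constant.

Take $x_i=t_iu$ for $i\leq4$ and write $Q(t,t',t'')$ for $Q(tu,t'u,t''u,x_5,\dots,x_{d+2})$. On the line $\R u$,
\[
G(tu;t'u,t''u)=(t'-t'')\,Q(t,t',t'')\,\det(\,\cdot\,,u,x_5,\dots,x_{d+2}).
\]
The last factor is generically nonzero. So \eqref{eq:four} yields the polynomial identity
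\[
(t_2-t_4)\big[Q(t_1,t_2,t_4)-Q(t_3,t_2,t_4)\big]+(t_1-t_3)\big[Q(t_4,t_1,t_3)-Q(t_2,t_1,t_3)\big]=0 .
\]
Substitute $(t_1,t_2,t_3,t_4)=(0,0,1,s)$ and differentiate at $s=0$. In the original variables, this gives
\begin{equation}\label{eq:key}
u\cdot\nabla_1Q(0,0,u,x_5,\dots)=Q(u,0,0,x_5,\dots)-Q(0,0,0,x_5,\dots).
\end{equation}

Put $Q_j(z_1,\dots,z_j)=Q(z_1,\dots,z_j,0,\dots,0)$, so that $Q_0=0$. We claim that $Q_j=0$ for all $j\leq d-1$. Suppose that $1\leq j\leq d-1$ and $Q_{j-1}=0$. Translation invariance and symmetry give, for every vector $u$,
\[
\sum_{i=1}^ju\cdot\nabla_iQ_j+(d+1-j)\,u\cdot\nabla_{j+1}Q(z_1,\dots,z_j,0,\dots,0)=0 .
\]
Take $u=z_a$ with $a\leq j$. At least two of the points are zero, so \eqref{eq:key} applies. Since $Q_{j-1}=0$, it shows that the last derivative equals $Q_j$. Summing over $a$, we get
\[
\Big(\sum_az_a\Big)\cdot\Big(\sum_i\nabla_i\Big)Q_j=-j(d+1-j)\,Q_j .
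\]
Use the mean $\bar z$ and the differences of the $z_i$ as coordinates. The operator on the left is then $j\,\bar z\cdot\nabla_{\bar z}$, whose eigenvalues on polynomials are nonnegative. Hence $Q_j=0$, and the claim follows by induction.

The equality $Q_{d-1}=0$ says that $Q$ vanishes when two points coincide. Being symmetric, it vanishes there to order $2$. Proposition~\ref{prop:order}(1) gives $2d\leq\deg Q\leq d+2$. So $d=2$ and $\deg Q=4$, and by Proposition~\ref{prop:order}(2), $Q$ is a constant multiple of $\Delta^2$.
\end{proof}

\subsection{The classification}

\begin{Proposition}\label{prop:injective}
If $p$ is admissible, $\deg p\leq2d+2$ and $\rho p=0$, then $p=0$.
\end{Proposition}

\begin{proof}
By Observations~\ref{obs:delete} and~\ref{obs:mixed}, $p$ vanishes whenever the points of a mixed triple are collinear. Let $i$ and $j$ have opposite parity, and consider a generic configuration with $x_i=x_j$. Since $p$ vanishes on this diagonal, $\nabla_ip=-\nabla_jp$ there.

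Let $l$ be a third index. If $l$ has the parity of $i$, moving $x_j$ towards $x_l$ shows that $\nabla_jp$ annihilates $x_l-x_i$. If $l$ has the parity of $j$, moving $x_i$ towards $x_l$ gives the same conclusion. These $d$ vectors span $V$, so $\nabla_jp=0$.

Thus $p$ vanishes to order $2$ along $x_i=x_j$ for all $i,j$ of opposite parity. Suppose $p\neq0$ and apply Proposition~\ref{prop:order} with $N=d+2$. Part (1) gives $\deg p=2d+2$, and part (2) then gives $\dim V\geq d+1$, a contradiction.
\end{proof}

All ingredients for the classification are now in place.

\begin{Theorem}\label{thm:low}
Let $d\geq2$. In degrees at most $2d+2$, the algebra $H_{d+2}(\Inv_{d+2})$ is spanned by the powers of $H_{d+2}(\vol)$ and by the polynomials $H_{d+2}(\cc_{2,\ell})$, $\ell\in V^*$.

Consequently, Conjecture~{\rm\ref{conj}} holds in all degrees at most $2d+1$. In degree $2d+2$, the polynomials in the volume have codimension exactly $d(d+1)/2$.
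\end{Theorem}

\begin{proof}
Let $p\in H_{d+2}(\Inv_{d+2})$ be homogeneous of degree $k$, with $0<k\leq2d+2$. It is admissible by Observation~\ref{obs:group}. Split it into its parts of sign $+1$ and $-1$, and recall that $H_{d+1}(\vol)=\Delta$. By Propositions~\ref{prop:plus} and~\ref{prop:minus}, $\rho p=H_{d+1}(w)$, where $w$ is a combination of degree $k$ of shuffle powers of $\vol$ and of elements $\cc_{2,\ell}$.

By Theorem~\ref{thm:central}, $w\in\Inv$. So $p-H_{d+2}(w)$ is admissible, and its restriction is zero. Proposition~\ref{prop:injective} gives $p=H_{d+2}(w)$.

The elements $\cc_{2,\ell}$ have degree $2d+2$. By \eqref{eq:simplexcov}, their images under $H_{d+1}$ span a space isomorphic to the space of quadratic forms on $V$. This space contains no nonzero $\mathrm{SL}(V)$-invariant, hence no nonzero polynomial in $\Delta$. Since $\rho$ is injective in this degree, the codimension is $d(d+1)/2$.
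\end{proof}

\section{Conclusion and perspectives}

\subsection{Summary}

We have settled Conjecture~\ref{conj} in the negative for every $d\geq2$, with the following more precise statements.
\begin{enumerate}\itemsep=0pt
\item The central moments of a cyclic polytope, multiplied by suitable powers of the volume, are volume invariants. They determine the polytope up to translation.
\item On $d+1$ and $d+2$ points, finitely many of them generate, together with the volume, all invariant rational functions.
\item On $d+1$ and $d+2$ points, the invariant polynomials coming from the shuffle algebra are characterized by conditions on collinear triples.
\item The conjecture first fails in degree $2d+2$, and there only through the covariance matrix.
\end{enumerate}

\subsection{Outlook}

Theorem~\ref{thm:description} reduces the computation of each graded piece of $H_{d+2}(\Inv_{d+2})$ to explicit linear conditions. We have not determined generators or the Hilbert series beyond degree $2d+2$. A first step would be to describe the image of the restriction map from $d+2$ to $d+1$ points. Equation~\eqref{eq:four} is a necessary condition for lying in this image, and we do not know which further conditions are required.

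\end{document}
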